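# A short proof of the large deviation principle for the condensed ideal Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tamura and Zagrebnov proved a large deviation principle, a central limit theorem and a law of large numbers for the particle density of the ideal Bose gas above its critical density. We derive all three, with the same hypotheses and the same rate function, from a single estimate. The main device is to bound the exponential moment of a linear statistic between two values of the probability generating function of a thinned particle count. A comparison of two length scales then controls the Fredholm determinant in every dimension at once. The proof also gives a rate of convergence and a moderate deviation principle.

## 1. The theorem and what is new

### Setting

Let $d\ge3$ and $\beta>0$, and put

$$
K=(e^{-\beta\Delta}-1)^{-1},\qquad 
\rho_c=\int_{\mathbb R^d}\frac{1}{e^{\beta|p|^2}-1}\,\frac{dp}{(2\pi)^d}<\infty .
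$$

Fix $\rho>\rho_c$ and write $a=\rho-\rho_c$. Inner products are taken in $L^2(\mathbb R^d)$, functions are identified with multiplication operators, and the Fourier transform is unitary. For functions $u,k\ge0$, the operator $u\,k(-i\nabla)\,u$ is defined by its quadratic form $\varphi\mapsto\int k(p)\,|\widehat{u\varphi}(p)|^2\,dp$.

The boson point process of density $\rho$, constructed by Tamura and Ito [TI], is the locally finite point process $\xi$ on $\mathbb R^d$ characterized by

$$
\mathbb E\prod_{x\in\xi}\bigl(1-u(x)^2\bigr)
=\frac{\exp\bigl(-a\langle u,(1+uKu)^{-1}u\rangle\bigr)}{\operatorname{Det}(1+uKu)}
\tag{1}
$$

for all measurable, compactly supported $u\ge0$ with $\sup u<1$. This is the defining formula (1.1) of [TZ], written in terms of $u=\sqrt{1-e^{-h}}$, where $h$ is the test function. It is the only property of $\xi$ that we use.

As in [TZ], let $f\ge0$ be bounded, measurable and compactly supported. We exclude the trivial case $f=0$ a.e. For $\kappa>0$ set

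$$
N=\kappa^{d-2},\qquad 
D_\kappa=\kappa^{-d}\sum_{x\in\xi}f(x/\kappa),\qquad 
P_\kappa(t)=\frac1N\log\mathbb E\,e^{tND_\kappa}.
$$

The limit is described by

$$
v=\sqrt f,\qquad A=v(-\beta\Delta)^{-1}v,\qquad \lambda=\|A\|,\qquad b=\rho_c\int f .
$$

Step 1 below shows that $0<\lambda<\infty$. Define

$$
P(t)=\begin{cases} bt+at\,\langle v,(1-tA)^{-1}v\rangle, & t<1/\lambda,\\ +\infty, & t\ge1/\lambda,\end{cases}
\qquad\quad I(s)=\sup_{t\in\mathbb R}\,\bigl(st-P(t)\bigr).
$$

**Theorem.**

**(a) Logarithmic moment generating function.** As $\kappa\to\infty$, $P_\kappa(t)\to P(t)$ for every $t\in\mathbb R$. Moreover, for each compact $J\subset(-\infty,1/\lambda)$ there is a constant $C$ such that, for all large $\kappa$,

$$
|P_\kappa(t)-P(t)|\le C\,t^2\kappa^{-2/3}\qquad(t\in J).
\tag{2}
$$

**(b) Large deviations.** The function $I$ is a convex rate function with compact level sets. For every closed $F\subset\mathbb R$ and every open $G\subset\mathbb R$,

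$$
\limsup_{\kappa\to\infty}\frac{\log\mathbb P(D_\kappa\in F)}{\kappa^{d-2}}\le-\inf_F I,
\qquad
\liminf_{\kappa\to\infty}\frac{\log\mathbb P(D_\kappa\in G)}{\kappa^{d-2}}\ge-\inf_G I .
$$

**(c) Law of large numbers and central limit theorem.** Let $m=\rho\int f$ and $\sigma^2=2a\,\|(-\beta\Delta)^{-1/2}f\|_2^2$. Then $D_\kappa\to m$ in $L^2(\mathbb P)$, and $Z_\kappa=\sqrt N\,(D_\kappa-m)/\sigma$ converges in law to a standard Gaussian.

**(d) Moderate deviations.** If $r_\kappa\to\infty$ and $r_\kappa=o(\sqrt N)$, then $Z_\kappa/r_\kappa$ satisfies the large deviation principle with speed $r_\kappa^2$ and rate function $x^2/2$.

### Previous work

Parts (b) and (c) are Theorems 1.1–1.3 of Tamura and Zagrebnov [TZ]. The pointwise limit in (a) is their Theorem 4.7, in the form given in their Remark 4.8. Theirs is the only earlier proof known to me.

In the normal phase the speed is $\kappa^d$; see [LLS, ST]. The condensed process has been represented as a Cox process by Eisenbaum [E], and through loops and interlacements by Armendáriz, Ferrari and Yuhjtman [AFY]. Li and Sznitman [LS] proved large deviation principles at speed $\kappa^{d-2}$ for a related object, the occupation-time profile of random interlacements, using Schrödinger semigroups and subadditivity. Deuchert and Li [DL] recently treated a different observable, the number of condensed particles in the canonical ensemble. None of these results is used here.

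### What is new

The main contribution is the proof. Estimate (2) and part (d) are by-products that do not appear in [TZ]. The technical parts of the original argument are replaced as follows.

| In [TZ] | Here |
|---|---|
| Positive exponential moments are computed from the local densities of the process, a kernel positivity result of [TI] and a permanent expansion (Theorem 2.1). | Uniqueness of the Taylor series of one probability generating function (Step 2). |
| The operators contain nonlinear weights $e^{\pm f/\kappa^2}-1$. These need perturbation estimates (Lemmas 3.5 and 3.7), and $t<0$ and $t>0$ are treated separately. | A scalar inequality, valid for both signs (Step 3). The operator does not depend on $t$. |
| A Hilbert–Schmidt norm is bounded through singular double integrals, separately for $d<4$, $d=4$ and $d>4$ (Lemma 3.9). | The one-line comparison (5). |
| The critical value $t=1/\lambda$ needs a term-by-term estimate of a Neumann series. | Monotonicity in $t$ (Step 4). |
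| The variance and the characteristic function are expanded separately (Proposition 4.1 to Theorem 4.4). | Both limit theorems are read off from (2) (Step 5). |

From [TZ] we keep the rescaling, the elementary facts (3) and (4), and the use of a nonnegative top eigenfunction, all of which are proved below. Like [TZ], we finish with the Gärtner–Ellis theorem. Thinning is a classical operation, and the product form of generating functions of permanental counts is familiar from [ST, HKPV].

Apart from basic spectral theory and complex analysis, the proof uses two textbook results.

* **Gärtner–Ellis theorem** [DZ, Theorem 2.3.6]. Let $X_\kappa$ be real random variables and let $n_\kappa\to\infty$. Suppose that $n_\kappa^{-1}\log\mathbb E e^{tn_\kappa X_\kappa}\to\Lambda(t)\in(-\infty,\infty]$ for every real $t$. Suppose that $\Lambda$ is lower semicontinuous, finite near $0$, and differentiable in the interior of the interval $\{\Lambda<\infty\}$, with $|\Lambda'|\to\infty$ at each finite endpoint. Then $X_\kappa$ satisfies the large deviation principle with speed $n_\kappa$. The rate function is the Legendre transform of $\Lambda$, which is convex and has compact level sets.

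* **Continuity theorem** [C]. If moment generating functions converge near $0$ to the finite moment generating function of a random variable $X$, then the laws converge to the law of $X$.

## 2. Proof of the theorem

Replacing $f$ by $cf$ with $c>0$ replaces $D_\kappa$, $P_\kappa(t)$ and $P(t)$ by $cD_\kappa$, $P_\kappa(ct)$ and $P(ct)$. We may therefore assume that $0\le f\le1$.

### Step 1. Comparing two scales

For $\kappa>0$ let

$$
A_\kappa=v\,k_\kappa(-i\nabla)\,v,\qquad k_\kappa(p)=\frac{\kappa^{-2}}{e^{\beta|p|^2/\kappa^2}-1}.
$$

Then $A_\kappa=T^*T$, where $T$ has the square-integrable kernel $(2\pi)^{-d/2}k_\kappa(p)^{1/2}e^{-ip\cdot x}v(x)$. So $A_\kappa$ is nonnegative and of trace class, with

$$
\operatorname{Tr}A_\kappa=(2\pi)^{-d}\int k_\kappa\int f=b\,\kappa^{d-2}.
\tag{3}
$$

For $y>0$ we have

$$
\frac1{e^y-1}\le\frac1y\le\frac1{1-e^{-y}}=\frac1{e^y-1}+1 .
$$

Taking $y=\beta|p|^2/\kappa^2$, dividing by $\kappa^2$ and using $v\le1$ gives

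$$
0\le A_\kappa\le A\le A_\kappa+\kappa^{-2}.
\tag{4}
$$

Thus $A$ is bounded, $\|A_\kappa\|\le\lambda$, and $A$ is compact as the norm limit of the $A_\kappa$. Also $\lambda>0$, since $\langle v,Av\rangle=\|(-\beta\Delta)^{-1/2}f\|_2^2>0$.

Now use (4) at a second scale $L$ as well, to get $A_\kappa\le A\le A_L+L^{-2}$. The trace of a product of two nonnegative operators is nonnegative, so

$$
\operatorname{Tr}A_\kappa^2\le\operatorname{Tr}\bigl[A_\kappa(A_L+L^{-2})\bigr]\le\lambda\operatorname{Tr}A_L+L^{-2}\operatorname{Tr}A_\kappa .
\tag{5}
$$

Take $\kappa\ge1$ and $L=\kappa^{1/3}$. By (3), and since $d\ge3$,

$$
N^{-1}\operatorname{Tr}A_\kappa^2\le b\bigl(\lambda(L/\kappa)^{d-2}+L^{-2}\bigr)\le b(\lambda+1)\,\kappa^{-2/3}.
\tag{6}
$$

### Step 2. The thinned particle count

Fix $\kappa$, and let $\mu_j\in[0,\lambda]$ be the eigenvalues of $A_\kappa$, with multiplicity. They are summable. Hence, with the principal branch of the logarithm,

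$$
Q_\kappa(t)=at\,\langle v,(1-tA_\kappa)^{-1}v\rangle-\frac1N\sum_j\log(1-t\mu_j)
$$

is holomorphic in the half-plane $\operatorname{Re}t<1/\lambda$.

Keep each point $x\in\xi$ independently with probability $f(x/\kappa)$, and let $M<\infty$ be the number of points kept. We claim that, with $R=1+1/(\lambda\kappa^2)$,

$$
\mathbb E\,z^M=\mathbb E\prod_{x\in\xi}\bigl(1+(z-1)f(x/\kappa)\bigr)=\exp\Bigl(NQ_\kappa\bigl(\kappa^2(z-1)\bigr)\Bigr)\qquad(0<z<R).
\tag{7}
$$

The first equality follows by conditioning on $\xi$.

For $0<z<1$, the second equality is (1) with $u=\sqrt{1-z}\;v(\cdot/\kappa)$. Indeed, put $t=\kappa^2(z-1)$ and let $U$ be the unitary dilation $(U\varphi)(x)=\kappa^{d/2}\varphi(\kappa x)$. Since $U\Delta U^{-1}=\kappa^{-2}\Delta$, we have

$$
Uu=\sqrt{-tN}\;v,\qquad U(uKu)U^{-1}=-tA_\kappa .
$$

So the right side of (1) equals $e^{NQ_\kappa(t)}$.

The right side of (7) is holomorphic in the disc $|z|<R$. We have just seen that it agrees on $(0,1)$ with the power series $\sum_n\mathbb P(M=n)z^n$. This series is therefore its Taylor series at $0$, and converges to it on the whole disc. This proves (7).

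### Step 3. A two-sided bound, and proof of (2)

For $s>-1$ and $0\le\theta\le1$, convexity of the exponential gives

$$
0<1+s\theta\le e^{s\theta}\le1+(e^s-1)\theta .
$$

Take $s=t/\kappa^2$ and $\theta=f(x/\kappa)$, multiply over $x\in\xi$, and take expectations. We obtain

$$
\mathbb E\,(1+s)^M\le\mathbb E\,e^{tND_\kappa}\le\mathbb E\,e^{sM}.
$$

By (7), this says that

$$
Q_\kappa(t)\le P_\kappa(t)\le Q_\kappa(\tau),\qquad \tau=\kappa^2(e^{t/\kappa^2}-1)\ge t,
\tag{8}
$$

whenever $t>-\kappa^2$ and $\tau<1/\lambda$.

It remains to compare $Q_\kappa$ with $P$. Let $J'\subset(-\infty,1/\lambda)$ be a compact interval containing $J$ in its interior. Choose $\delta\in(0,1]$ such that $1-t\mu\ge\delta$ for all $t\in J'$ and $\mu\in[0,\lambda]$. For $t\in J'$, the resolvent identity and (4) give

$$
\|(1-tA_\kappa)^{-1}-(1-tA)^{-1}\|\le\delta^{-2}|t|\,\kappa^{-2},
$$

and Taylor's formula gives $|\log(1-t\mu_j)+t\mu_j|\le\delta^{-2}t^2\mu_j^2$. Since $\sum_j\mu_j=bN$ by (3), it follows from (6) that

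$$
|Q_\kappa(t)-P(t)|\le\frac{t^2}{\delta^2}\Bigl(\frac{a\|v\|_2^2}{\kappa^2}+\frac{\operatorname{Tr}A_\kappa^2}{N}\Bigr)\le C'\,t^2\kappa^{-2/3}\qquad(t\in J',\ \kappa\ge1).
\tag{9}
$$

For large $\kappa$, every $t\in J$ satisfies $|t|<\kappa^2$, and therefore $0\le\tau-t\le t^2\kappa^{-2}$. In particular $|\tau|\le2|t|$, and $\tau\in J'$ once $\kappa$ is large enough. As $P$ is Lipschitz on $J'$, (9) shows that both bounds in (8) equal $P(t)+O(t^2\kappa^{-2/3})$, uniformly on $J$. This proves (2).

### Step 4. The remaining values of $t$, and large deviations

Since $A$ is compact and nonnegative, it has a unit eigenvector $\varphi$ with eigenvalue $\lambda$. We have

$$
\langle\varphi,A\varphi\rangle=\int_0^\infty\langle v\varphi,e^{s\beta\Delta}v\varphi\rangle\,ds ,
$$

and the heat kernel is positive. Hence $|\varphi|$ also maximizes the quadratic form of $A$ on the unit sphere, and we may take $\varphi\ge0$. The function $\varphi=\lambda^{-1}A\varphi$ vanishes a.e. where $v$ does, so $\langle v,\varphi\rangle>0$. For $0\le t<1/\lambda$, the spectral theorem now gives

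$$
P(t)\ge\frac{at\,\langle v,\varphi\rangle^2}{1-t\lambda},\qquad
P'(t)=b+a\|(1-tA)^{-1}v\|_2^2\ge\frac{a\,\langle v,\varphi\rangle^2}{(1-t\lambda)^2}.
$$

So both $P(t)$ and $P'(t)$ tend to $\infty$ as $t\uparrow1/\lambda$.

Each $P_\kappa$ is nondecreasing, because $D_\kappa\ge0$. Hence, for $t\ge1/\lambda$, (2) yields

$$
\liminf_{\kappa\to\infty}P_\kappa(t)\ge\sup_{s<1/\lambda}P(s)=\infty .
$$

This completes (a).

The function $P$ is smooth on $(-\infty,1/\lambda)$, which contains $0$. Since $P$ and $P'$ blow up at $1/\lambda$, it is lower semicontinuous and meets all the hypotheses of the Gärtner–Ellis theorem. This proves (b).

### Step 5. Smaller fluctuations

For fixed large $\kappa$, the function $P_\kappa$ is finite near $0$ by (2), and hence analytic there. As $t\to0$,

$$
P_\kappa(t)=t\,\mathbb ED_\kappa+\tfrac12t^2N\operatorname{Var}D_\kappa+O_\kappa(|t|^3),\qquad 
P(t)=mt+\tfrac12\sigma^2t^2+O(|t|^3).
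$$

Dividing (2) by $t^2$ and letting $t\to0$ shows that $\mathbb ED_\kappa=m$ and $|N\operatorname{Var}D_\kappa-\sigma^2|\le2C\kappa^{-2/3}$. Thus $D_\kappa\to m$ in $L^2(\mathbb P)$.

Next let $1\le r_\kappa=o(\sqrt N)$, fix $s\ne0$, and put $t=sr_\kappa/(\sigma\sqrt N)$. Then $t\to0$, and (2) gives

$$
\frac1{r_\kappa^2}\log\mathbb E\,e^{sr_\kappa Z_\kappa}
=\frac{s^2}{\sigma^2}\cdot\frac{P_\kappa(t)-mt}{t^2}\longrightarrow\frac{s^2}2 .
\tag{10}
$$

With $r_\kappa=1$, the continuity theorem gives the central limit theorem. With $r_\kappa\to\infty$, the Gärtner–Ellis theorem gives (d). The theorem is proved. ∎

## 3. Two complements

Neither of the following remarks is needed for the theorem.

**The Schrödinger form of $P$.** Theorem 4.7 of [TZ] writes the limit as

$$
P(t)=\rho t\int f+at^2\langle f,H^{-1}f\rangle,\qquad H=-\beta\Delta-tf,\quad t<1/\lambda,
\tag{11}
$$

where the inverse is understood as a quadratic form. We check that this is the same function.

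For $\varepsilon>0$ put $S=(\varepsilon-\beta\Delta)^{-1}$ and $B=vSv$. Since $0\le B\le A$, the operators $(1-tB)^{-1}$ are bounded uniformly in $\varepsilon$. Multiplying out shows that

$$
(H+\varepsilon)^{-1}=S+tSv(1-tB)^{-1}vS .
$$

As this inverse exists for every $\varepsilon>0$, we have $H\ge0$. The same identity gives

$$
\langle f,(H+\varepsilon)^{-1}f\rangle=\langle v,B(1-tB)^{-1}v\rangle .
$$

As $\varepsilon\downarrow0$, $B$ increases to $A$ and hence converges strongly. Monotone convergence on the left gives $\langle f,H^{-1}f\rangle=\langle v,A(1-tA)^{-1}v\rangle$. Now (11) follows from $(1-tA)^{-1}=1+tA(1-tA)^{-1}$.

**Signed test functions in (c).** Let $f=f_+-f_-$ be real, bounded, measurable and compactly supported. The law of large numbers follows by linearity.

For the central limit theorem, let $Y_\kappa(\alpha,\gamma)$ denote $\sqrt N(D_\kappa-m)$ for the test function $\alpha f_++\gamma f_-$. Its $n$-th moment is a homogeneous polynomial of degree $n$ in $(\alpha,\gamma)$. So is the $n$-th moment of the centred Gaussian with variance $2a\|(-\beta\Delta)^{-1/2}(\alpha f_++\gamma f_-)\|_2^2$. For $\alpha,\gamma\ge0$, the former converges to the latter, by the convergence of moment generating functions in (10). The coefficients therefore converge, so the moments also converge at $(\alpha,\gamma)=(1,-1)$. The method of moments gives the central limit theorem for $f$.
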